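\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathcal{C}\mathrm{at}}
\newcommand{\Fib}{\mathcal{F}\mathrm{ib}}
\newcommand{\Corr}{\mathbb{C}\mathrm{orr}}
\newcommand{\Lax}{\mathrm{Lax}_{\mathrm{un}}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cod}{\mathrm{cod}}
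\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{On fiberwise constructions for every functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which constructions on $(\infty,n)$-categories can be carried out fiberwise along an arbitrary functor, for every $1\le n\le\omega$. A family of endofunctors of the slice categories that commutes with all pullbacks is determined by its value over the point. The values that occur are exactly the $(\infty,n+1)$-functors that preserve $k$-fully faithful functors for all $k$. We deduce that a natural straightening equivalence for arbitrary functors is unique, that for $n\ge 2$ it cannot be obtained by fiberwise cocompletion, and that a localization can be performed fiberwise precisely if it is a hom-wise fiberwise localization followed by a Morita equivalence.
\end{abstract}

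\maketitle
\tableofcontents

\section{Introduction}

Straightening lets one modify a family of $\infty$-categories one fiber at a time. Given a cocartesian fibration $D\to C$ and any functor $F\colon\Cat_\infty\to\Cat_\infty$, one composes the straightening of $D$ with $F$ and unstraightens the result \cite[\S3.2]{HTT}. Blom \cite{Blom} proved that \emph{every} functor $D\to C$ has a straightening, namely a unital lax functor from $C$ to a double $\infty$-category $\Corr$ of correspondences; a second proof is due to Heine \cite{HeineLG}. Any unital lax endofunctor of $\Corr$ can therefore be applied to the fibers of any functor.

This leaves open which constructions can be used in this way. The formation of presheaves can, by \cite{HeineLG} and \cite[Tag 05K8]{Kerodon}, but a lax endofunctor of $\Corr$ involves an infinite tower of coherences. The outlook of \cite{Blom} asks how the theory extends to $(\infty,n)$-categories, and there it is not even clear what data one would have to write down.

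The question makes sense without reference to straightening. Let $\Cat_n$ be the $\infty$-category of $(\infty,n)$-categories. A \emph{fiberwise construction} $\Phi$ is a family of functors
\[\Phi_C\colon(\Cat_n)_{/C}\to(\Cat_n)_{/C},\qquad C\in\Cat_n,\]
that commutes coherently with pullback along every functor $C'\to C$. Its \emph{fiber} is the functor $F=\Phi_*\colon\Cat_n\to\Cat_n$. Thus $\Phi_C$ replaces each fiber $D_c$ of $D\to C$ by $F(D_c)$. We write $\Fib_n$ for the $\infty$-category of fiberwise constructions. Our main result identifies it in every dimension.

\begin{theoremA}\label{thmA}
Let $1\le n\le\omega$. Passing to the fiber is a fully faithful functor
\[\Fib_n\hookrightarrow\Fun(\Cat_n,\Cat_n).\]
A functor $F$ lies in its essential image if and only if $F$ underlies an $(\infty,n+1)$-functor and preserves $k$-fully faithful functors for every finite $k$ with $1\le k\le n$.
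\end{theoremA}

Here a functor is \emph{$k$-fully faithful} if it induces equivalences on the $(\infty,n-k)$-categories of $k$-morphisms between any two parallel $(k-1)$-morphisms. The theorem says that being fiberwise is a \emph{property} of $F$, and that natural transformations, monads and adjunctions among such functors extend uniquely to all slices. The enrichment can be replaced by a tensorial strength with no higher coherences (Theorem~\ref{thm:main}).

For $n=1$, the criterion is that $F$ is an $(\infty,2)$-functor preserving fully faithful functors. It holds for presheaves, $\mathrm{Ind}$- and $\mathrm{Pro}$-objects, idempotent completion and $\Fun(K,-)$. It fails for groupoid completion, the core and the opposite, although all three can be applied fiberwise to cocartesian fibrations.

Theorem~\ref{thmA} has the following consequences for straightening.

\begin{theoremA}\label{thmB}
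Let $1\le n\le\omega$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The functor $C\mapsto(\Cat_n)_{/C}$ has a contractible space of automorphisms. Hence a natural straightening equivalence for arbitrary functors, with any given target, is unique.
\item The unital lax endofunctors of $\Corr$ form the full subcategory of $\Fun(\Cat_1,\Cat_1)$ spanned by the functors that underlie $(\infty,2)$-functors and preserve fully faithful functors.
\item If $n\ge2$, no fiberwise construction that enlarges the fibers by a natural fully faithful functor turns all functors to $[1]$ into cocartesian fibrations.
\end{enumerate}
\end{theoremA}

Heine's proof of the straightening theorem rests on a construction of the kind excluded in (3), up to taking opposites. That method therefore has no analog that is natural for all $(\infty,n)$-categorical bases when $n\geq 2$.

Every localization of spaces can be performed fiberwise \cite[\S1.F]{Farjoun}. Our last result gives the corresponding classification for higher categories. Call a localization of $\Cat_n$ \emph{fiberwise} if it is the fiber of a fiberwise construction.

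\begin{theoremA}\label{thmC}
A localization $\eta\colon\id\to L$ of $\Cat_n$ is fiberwise if and only if there is a fiberwise localization $L'$ of $\Cat_{n-1}$, with local objects $\cV$, such that for every $D$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the hom-objects of $LD$ lie in $\cV$, and $D(x,y)\to LD(\eta x,\eta y)$ is an $L'$-localization for all $x,y\in D$;
\item restriction along $\eta\colon D\to LD$ is conservative on $\cV$-valued presheaves and on $\cV$-valued copresheaves.
\end{enumerate}
\end{theoremA}

In other words, $L$ first applies $L'$ to the hom-objects and then enlarges the result by a $\cV$-enriched Morita equivalence. For $n=1$, the nonconstant fiberwise localizations are exactly those that localize the mapping spaces and split some idempotents (Corollary~\ref{cor:loc1}).

\subsection*{Overview of the proof of Theorem~\ref{thmA}}
After some background in Section~\ref{sec:background}, we reduce in Section~\ref{sec:fib} to bases $\theta$ in Joyal's category $\Theta_n$. Applying $\Phi$ to the graph $D\to D\times\theta$ gives a map $\Phi(D)\to F(D)\times\theta$. The plan is to show that this map is a monomorphism whose image can be described in terms of $F$. Since a subobject involves no coherence data, this removes the coherence problem.

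The main step, in Section~\ref{sec:restrictions}, shows that naturality alone forces $\Phi$ to preserve $k$-fully faithful functors. We prove this by whiskering a cell along each of its faces in turn. In Section~\ref{sec:admissible} we describe the image, and show that the description defines a fiberwise construction as soon as $F$ satisfies a cylinder condition. In Section~\ref{sec:enriched} we derive that condition from an enrichment. Theorems~\ref{thmB} and~\ref{thmC} are proved in Sections~\ref{sec:straightening} and~\ref{sec:localizations}.

\subsection*{Relation to other work}
The case $n=1$ has antecedents for ordered sets and quantale-enriched categories, where coherence is not an issue. Lai--Tholen \cite{LT} study the unique identity-preserving lax extension to distributors. Goncharov--Hofmann--Nora--Schr\"oder--Wild \cite[Theorem 3.18]{GHNSW} characterize the liftings that come from lax extensions as the locally monotone ones preserving initial morphisms. Strict extensions correspond to functors preserving exact squares \cite{BKPV}.

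The whiskering argument of Lemma~\ref{lem:whisker} is modeled on Shulman's proof that lax double functors between framed bicategories preserve cartesian cells \cite[\S6]{Shulman}. The use of a strength to extend a functor to slices goes back to Par\'e, who treated pullback-preserving functors on ordinary categories; see \cite{Johnstone}. Our functors need not preserve pullbacks. For cocartesian fibrations, uniqueness of straightening is proved in \cite{HHR}. We know of no earlier version of Theorem~\ref{thmA} or~\ref{thmC} for $n\ge2$.

\subsection*{Outlook}
We do not construct a higher category of correspondences for $n\ge2$, and our proofs do not need one. Theorem~\ref{thmA} determines the natural operations on whatever object classifies arbitrary functors. It would be interesting to know whether the same description holds for $\infty$-operads and for higher categories internal to an $\infty$-topos.

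\subsection*{Conventions}
From now on ``$n$-category'' means $(\infty,n)$-category and ``category'' means $\infty$-category. We fix $1\le n\le\omega$, and $\Cat_0$ is the category of spaces. Dimensions of cells are finite and at most $n$, and $\omega-k=\omega$. Theorem~\ref{thmA} and Theorem~\ref{thmB}(3) hold with the same proofs for constructions that take small $n$-categories to large ones, such as presheaves.

\section{Background on higher categories}\label{sec:background}

The \emph{suspension} $\Sigma X$ has two objects $0$ and $1$, no nontrivial endomorphisms, and hom-object $X$ from $0$ to $1$. We put $C_k=\Sigma^k(*)$ and $\partial C_k=\Sigma^k(\emptyset)$. A \emph{$k$-cell} of $D$ is a map $C_k\to D$. For $\beta\colon\partial C_k\to D$, we write $D(\beta)$ for the $(n-k)$-category of $k$-cells with boundary $\beta$. This construction commutes with limits, and $D(\beta)=D$ if $k=0$.

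The \emph{faces} of $C_k$ are $C_k$ itself and the source and target copies of $C_j$ for each $j<k$. The boundary $\partial C_k$ is the colimit of the proper faces. Every map $C_m\to C_k$ is a degeneracy followed by the inclusion of a face. We will use three standard facts.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The category $\Cat_n$ is the full subcategory of $\PSh(\Theta_n)$ of objects local for the Segal and completeness maps \cite{Rezk}. These maps have representable targets. For $n=\omega$ we take this as the definition, with $\Theta_\omega=\bigcup_m\Theta_m$. Equivalences and monomorphisms are detected on the spaces of cells.
\item\label{B2} In an object $\theta$ of $\Theta_n$, no cell has a nontrivial endomorphism: $\theta(\beta)$ is terminal if the source and target of $\beta$ agree. If $\theta$ has dimension at most $k$, then $\theta(\beta)$ is empty or terminal for every $\beta\colon\partial C_k\to\theta$. Both statements follow by induction, since the nonempty hom-objects of $\theta$ are products of objects of $\Theta_{n-1}$.
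\item\label{B3} Every functor $X\to C_k$ is exponentiable, that is, pullback along it has a right adjoint. For finite $n$ this is Axiom C.3 of Barwick--Schommer-Pries, which they verify for $\Theta_n$-spaces \cite{BSP}. For $n=\omega$ we need it only for finite-dimensional $X$. It then follows from the finite case, because it can be tested on the maps in \ref{B1} and the inclusions $\Cat_m\subseteq\Cat_\omega$ preserve limits and colimits.
\end{enumerate}

By \ref{B1}, any collection of components of the spaces of cells of $D$ that is closed under faces, identities and composition defines a subobject of $D$. Indeed, the maps $\theta\to D$ carrying all cells of $\theta$ into the collection form a subpresheaf satisfying the Segal condition, and it inherits completeness from $D$.

\begin{definition}
A functor $f\colon A\to B$ is \emph{$k$-fully faithful} if $A(\beta)\to B(f\beta)$ is an equivalence for every $\beta\colon\partial C_k\to A$. Equivalently, $f$ is right orthogonal to $\partial C_j\to C_j$ for all $j\ge k$.
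\end{definition}

Such functors are stable under pullback and are $j$-fully faithful for all $j\ge k$. The $0$-fully faithful functors are the equivalences.

\begin{lemma}[Graphs]\label{lem:graph}
Let $D\to\theta$ be a functor with $\theta\in\Theta_n$, let $c\colon C_m\to\theta$ be a cell, and let
\[\gamma_c\colon c^*D=D\times_\theta C_m\longrightarrow D\times C_m\]
be the canonical map. If $m<n$, then $\gamma_c$ is $(m+1)$-fully faithful. If $\theta$ has dimension at most $m$, in particular if $m=n$, then $\gamma_c$ is $m$-fully faithful.
\end{lemma}

\begin{proof}
The map $\gamma_c$ is a pullback of the diagonal of $\theta$. So at a boundary $\beta$ in $c^*D$ it induces a pullback of the diagonal of $\theta(\beta')$, where $\beta'$ is the image of $\beta$ in $\theta$. Parallel $m$-cells of $C_m$ are equal. Hence, if $\beta$ is a pair of $m$-cells, the source and target of $\beta'$ agree. Both claims now follow from \ref{B2}.
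\end{proof}

\section{Fiberwise constructions}\label{sec:fib}

\begin{definition}
We write $\Fib_n$ for the category of natural transformations from the functor $C\mapsto(\Cat_n)_{/C}$ to itself, where the functoriality is by pullback. Its objects are the \emph{fiberwise constructions}. We usually drop the base from the notation and write $\Phi(D)$ for $\Phi_C(D)$.
\end{definition}

\begin{lemma}\label{lem:descent}
The functor $C\mapsto(\Cat_n)_{/C}$ is right Kan extended from $\Theta_n^{\mathrm{op}}$.
\end{lemma}

\begin{proof}
Descent in $\PSh(\Theta_n)$ gives $\PSh(\Theta_n)_{/C}\simeq\lim_{\theta\to C}\PSh(\Theta_n)_{/\theta}$. A presheaf $D$ over $C$ is an $n$-category if and only if $D\to C$ is right orthogonal to the maps in \ref{B1}. Since their targets are representable, this can be checked after pulling back to each $\theta\to C$.
\end{proof}

Let $\cX$ be the full subcategory of the arrow category of $\Cat_n$ spanned by the arrows $D\to\theta$ with $\theta\in\Theta_n$. The functor $\cod\colon\cX\to\Theta_n$ is the cartesian fibration classified by $\theta\mapsto(\Cat_n)_{/\theta}$. By Lemma~\ref{lem:descent}, $\Fib_n$ is the full subcategory of
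\[\Fun_{/\Theta_n}(\cX,\cX)\simeq\Fun(\cX,\Cat_n)_{/\cod}\]
spanned by the functors that preserve cartesian arrows.

For $F\colon\Cat_n\to\Cat_n$, define $F^\sharp\in\Fun_{/\Theta_n}(\cX,\cX)$ by
\[F^\sharp(D\to\theta)=\bigl(F(D)\times\theta\to\theta\bigr).\]

\begin{lemma}\label{lem:sharp}
The functor $F\mapsto F^\sharp$ is right adjoint to restriction to the fiber over $*\in\Theta_n$. If $\Phi$ is a fiberwise construction with fiber $F$, the unit
\begin{equation}\label{eq:unit}
\Phi(D)\to F(D)\times\theta\simeq\Phi(D\times\theta)
\end{equation}
is obtained by applying $\Phi$ to the graph $D\to D\times\theta$.
\end{lemma}

\begin{proof}
A map $\Phi\to G^\sharp$ is the same as a natural transformation $\dom\circ\Phi\to G\circ\dom$. Since $\dom\colon\cX\to\Cat_n$ is left adjoint to the inclusion of the fiber over $*$, this is the same as a transformation $\Phi_*\to G$. The unit is induced by the map $(D\to\theta)\to(D\to *)$ in $\cX$, which factors as the graph followed by a cartesian arrow.
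\end{proof}

\section{Preservation of restrictions}\label{sec:restrictions}

Let $X\subseteq B$ be a subobject whose inclusion $j$ is exponentiable. For $Y$ over $B$ we write $Y_X=Y\times_BX$.

\begin{definition}
A map $g\colon D'\to D$ over $B$ is \emph{$X$-cartesian} if it is right orthogonal, in $(\Cat_n)_{/B}$, to $Y_X\to Y$ for every $Y$ over $B$.
\end{definition}

For example, a map over $[1]=C_1$ is $\partial C_1$-cartesian if and only if it induces equivalences on the hom-objects from the fiber over $0$ to the fiber over $1$. It then exhibits one correspondence as a restriction of another.

\begin{construction}[Restriction]
Given $D$ over $B$ and a map $E\to D_X$, put
\[D\langle E\rangle=D\times_{j_*D_X}j_*E.\]
A map $Y\to D\langle E\rangle$ over $B$ is a map $Y\to D$ together with a lift of $Y_X\to D_X$ to $E$. Hence $D\langle E\rangle_X\simeq E$, the projection $D\langle E\rangle\to D$ is $X$-cartesian, and the construction commutes with base change in $B$.
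\end{construction}

A map $g\colon D'\to D$ is $X$-cartesian precisely if $D'\to D\langle D'_X\rangle$ is an equivalence. The following properties are immediate from this and the definition.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} It suffices to test the orthogonality when $Y$ is a cell.
\item\label{R2} Cartesian maps are stable under base change in $B$. If $g$ is $X$-cartesian, then $gh$ is $X$-cartesian if and only if $h$ is.
\item\label{R3} An $X$-cartesian map that is an equivalence over $X$ is an equivalence.
\item\label{R4} If $X\subseteq X'$, then $X$-cartesian maps are $X'$-cartesian.
\end{enumerate}

\begin{lemma}\label{lem:ffcart}
A $k$-fully faithful map over $C_k$ is $\partial C_k$-cartesian. Consequently, any $k$-fully faithful functor is right orthogonal to $K\times\partial C_j\to K\times C_j$ for all $K$ and all $j\ge k$.
\end{lemma}

\begin{proof}
A cell $C_m\to C_k$ either lands in $\partial C_k$ or is the degeneracy with $m\ge k$. In the second case the preimage of $\partial C_k$ is $\partial C_k\subseteq C_m$. This inclusion is a composite of pushouts of maps $\partial C_j\to C_j$ with $j\ge k$, so \ref{R1} gives the first claim. For the second, apply the first to $f\times C_j$, where $f$ is the given functor, and take $Y=K\times C_j$.
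\end{proof}

For the rest of this section, $\Phi$ is a fiberwise construction. If $g$ is an equivalence over a union of faces of $C_k$, then so is $\Phi(g)$, since $\Phi$ commutes with pullback.

\begin{lemma}[Whiskering]\label{lem:whisker}
Let $e$ be a proper face of $C_k$. Let $g\colon D'\to D$ be an $e$-cartesian map over $C_k$ that is an equivalence over $\partial e$. Then $\Phi(g)$ is $e$-cartesian.
\end{lemma}

\begin{proof}
By \ref{R1}, we must show that $\Phi(g)$ is orthogonal to $c^{-1}(e)\to C_m$ for each $c\colon C_m\to C_k$. This is clear if $c$ lands in $e$. If $c$ lands in the face opposite to $e$, it holds because $g$ is an equivalence over that face, by \ref{R2} and \ref{R3}. Otherwise $c^{-1}(e)$ is a proper face of $C_m$ of the same dimension as $e$, and $c^*g$ satisfies the hypotheses of the lemma. So we may assume that $c$ is the identity.

Fix a section $\xi$ of $\Phi(D')$ over $e$. We have to show that the map
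\begin{equation}\label{eq:goal}
\{\text{sections of }\Phi(D')\text{ extending }\xi\}\longrightarrow\{\text{sections of }\Phi(D)\text{ extending }\Phi(g)\xi\}
\end{equation}
is an equivalence. We treat the case where $e$ is the source face of dimension $i$; the target case is symmetric.

\emph{Step 1. A whiskered base.} Let $T=C_1\sqcup_*C_{k-i}$ be obtained by gluing the target object of $C_1$ to the source object of $C_{k-i}$, and call its objects $0,1,2$. Put $B=\Sigma^iT$, which lies in $\Theta_n$. The pairs of objects $(0,1)$, $(1,2)$ and $(0,2)$ give cells
\[u\colon C_{i+1}\to B,\qquad w\colon C_k\to B,\qquad v\colon C_k\to B.\]
Thus $B$ is the pushout of $u$ and $w$ along $\Sigma^i\{1\}$, and $v$ is the cell $w$ whiskered by $u$. Collapsing $u$ gives a map $r\colon B\to C_k$ with $rv=rw=\id$. It exhibits $C_k$ as the pushout $B\sqcup_{C_{i+1}}C_i$.

Let $X=\Sigma^i\{0\}\subseteq B$. This is the preimage of the source face of $C_{i+1}$ under the map $B\to C_{i+1}$ collapsing $w$, so its inclusion is exponentiable by \ref{B3}. Moreover $r$ maps $X$ isomorphically onto $e$, and we have $v^{-1}(X)=e$ and $w^{-1}(X)=\partial e$.

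Let $N=(r^*D)\langle D'_e\rangle$ be the restriction formed with respect to $X$. Then $r^*g$ factors as
\[r^*D'\longrightarrow N\longrightarrow r^*D.\]
The first map is an equivalence over $v$, because $g$ is $e$-cartesian. The second is an equivalence over $w$, because $g$ is an equivalence over $\partial e$. Applying $\Phi$, we obtain maps
\[Q_1=r^*\Phi(D')\longrightarrow Q_2=\Phi(N)\longrightarrow Q_3=r^*\Phi(D)\]
with the same two properties.

\emph{Step 2. Comparing sections.} The identity cell of $\xi$ is a section of $Q_1$ over $u$, and its images are sections of $Q_2$ and $Q_3$ over $u$. Let $S(Q_l)$ be the space of sections of $Q_l$ over $B$ that extend the chosen section over $u$. Let $S_v(Q_l)$ be the space of sections over $v$ that agree with it over $X$. Restriction gives a commutative diagram
\[\begin{tikzcd}
S(Q_1)\ar[r]\ar[d,"\simeq"']&S(Q_2)\ar[r,"\simeq"]\ar[d,"\alpha"]&S(Q_3)\ar[d,"\simeq"]\\
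S_v(Q_1)\ar[r,"\simeq"']&S_v(Q_2)\ar[r]&S_v(Q_3).
\end{tikzcd}\]
The lower left map is an equivalence because $Q_1\to Q_2$ is one over $v$. Since $B$ is the pushout of $u$ and $w$, the space $S(Q_l)$ is a space of sections over $w$, so the upper right map is an equivalence. The outer vertical maps are whiskering by an identity cell; they are equivalences because $C_k\simeq B\sqcup_{C_{i+1}}C_i$ and $rv=\id$.

The left square gives $\alpha$ a right inverse, and the right square gives it a left inverse. So all maps in the diagram are equivalences. The bottom composite is \eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{prop:cart}
Every fiberwise construction preserves $\partial C_k$-cartesian maps over $C_k$.
\end{proposition}

\begin{proof}
Filter $\partial C_k$ by starting from $\emptyset$ and adding the source face and then the target face in each dimension $0,\dots,k-1$. Each step has the form $X'=X\sqcup_{\partial e}e$ for a face $e$. We show by induction that $\Phi$ preserves $X$-cartesian maps for each term $X$. This is clear for $X=\emptyset$, when they are the equivalences.

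Note first that a map $h$ which is an equivalence over $X$ is $X'$-cartesian if and only if it is $e$-cartesian. Indeed, for a cell $Y$ over $C_k$, the map $Y_e\to Y_{X'}$ is a pushout of $Y_{\partial e}\to Y_X$ by \ref{B3}. The map $h$ is orthogonal to the latter, which lies over $X$.

Now let $g\colon D'\to D$ be $X'$-cartesian, and factor it as
\[D'\xrightarrow{\;h\;}D\langle D'_X\rangle\xrightarrow{\;g'\;}D.\]
The map $g'$ is $X$-cartesian, so $\Phi(g')$ is $X$-cartesian by induction and $X'$-cartesian by \ref{R4}. The map $h$ is an equivalence over $X$, and it is $X'$-cartesian by \ref{R2} and \ref{R4}. Hence it is $e$-cartesian. By Lemma~\ref{lem:whisker}, $\Phi(h)$ is $e$-cartesian. It is also an equivalence over $X$, so it is $X'$-cartesian. Therefore $\Phi(g)$ is $X'$-cartesian.
\end{proof}

\begin{corollary}\label{cor:ff}
Every fiberwise construction preserves $k$-fully faithful maps over any base. In particular, its fiber preserves $k$-fully faithful functors.
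\end{corollary}

\begin{proof}
Let $g$ be $k$-fully faithful over $C$ and let $j\ge k$. A lifting problem of $\partial C_j\to C_j$ against $\Phi(g)$ lies over a cell $c\colon C_j\to C$. The map $c^*g$ is $j$-fully faithful, hence $\partial C_j$-cartesian by Lemma~\ref{lem:ffcart}. So $c^*\Phi(g)\simeq\Phi(c^*g)$ is $\partial C_j$-cartesian, and the space of lifts is contractible.
\end{proof}

\section{Admissible cells}\label{sec:admissible}

We now describe the cells of $\Phi(D)$ in terms of the fiber of $\Phi$. Let $F\colon\Cat_n\to\Cat_n$ be any functor.

\begin{construction}
For $D$ over $C_m$, let $\Gamma(D)=\Gamma_F(D)$ be the space of natural transformations from $e\mapsto e$ to $e\mapsto F(D_e)$, where $e$ runs through the poset of faces of $C_m$. A point of $\Gamma(D)$ is thus a cell of $F(D)$ together with compatible lifts of each of its faces $e$ to $F(D_e)$. Define $\partial\Gamma(D)$ in the same way, using only proper faces. There is a pullback square
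\begin{equation}\label{eq:Gamma}
\begin{tikzcd}
\Gamma(D)\ar[r]\ar[d]&\Map(C_m,F(D))\ar[d]\\
\partial\Gamma(D)\ar[r]&\Map(\partial C_m,F(D)).
\end{tikzcd}
\end{equation}
For $m\ge1$ we also have $\partial\Gamma(D)\simeq\Gamma(D_s)\times_{\partial\Gamma(D_s)}\Gamma(D_t)$, where $s$ and $t$ are the two faces of dimension $m-1$.
\end{construction}

\begin{definition}
The functor $F$ is \emph{cylindrical} if, for all $A$ and $m$, the map
\[\rho\colon\Gamma(A\times C_m)\to\Map(C_m,F(A))\]
induced by the projection $A\times C_m\to A$ is an equivalence.
\end{definition}

If $\rho$ is an equivalence in all dimensions below $m$, then so is $\partial\Gamma(A\times C_m)\to\Map(\partial C_m,F(A))$. For $n=1$, the condition says that $F(A\times[1])(i_0x,i_1y)\to F(A)(x,y)$ is an equivalence for all $x,y\in F(A)$, where $i_0$ and $i_1$ are induced by the two ends of the cylinder.

\begin{proposition}\label{prop:sections}
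Let $\Phi$ be a fiberwise construction with fiber $F$. For every $D$ over $C_m$, the maps \eqref{eq:unit} induce an equivalence
\[\Map_{/C_m}(C_m,\Phi(D))\simeq\Gamma(D).\]
In particular, $F$ is cylindrical.
\end{proposition}

\begin{proof}
A section of $\Phi(D)$ restricts to sections of the $\Phi(D_e)$, and composing with $\Phi(D_e)\to F(D_e)$ gives the comparison map. The graph $D\to D\times C_m$ is $m$-fully faithful by Lemma~\ref{lem:graph}. By Corollary~\ref{cor:ff}, so is $\Phi(D)\to F(D)\times C_m$. Hence sections of $\Phi(D)$ over $C_m$ and over $\partial C_m$ fit into a pullback square with the same right-hand column as \eqref{eq:Gamma}. The first claim follows by induction on $m$. For the second, take $D=A\times C_m$, so that $\Phi(D)\simeq F(A)\times C_m$.
\end{proof}

For the next three statements, assume that $F$ is cylindrical and preserves $k$-fully faithful functors for all $k$.

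\begin{lemma}\label{lem:mono}
For $D$ over $\theta\in\Theta_n$ and $c\colon C_m\to\theta$, the composite
\begin{equation}\label{eq:adm}
\Gamma(c^*D)\xrightarrow{\ \gamma_c\ }\Gamma(D\times C_m)\xrightarrow[\simeq]{\ \rho\ }\Map(C_m,F(D))
\end{equation}
is a monomorphism.
\end{lemma}

\begin{proof}
By induction on $m$, the map $\partial\Gamma(\gamma_c)$ is a limit of monomorphisms, hence a monomorphism. By \eqref{eq:Gamma}, on the fibers over a point of $\partial\Gamma(c^*D)$ the map $\Gamma(\gamma_c)$ is the map of cores of a functor
\[F(c^*D)(\beta)\to F(D\times C_m)(F(\gamma_c)\beta).\]
By Lemma~\ref{lem:graph} and our assumption on $F$, this functor is fully faithful if $m<n$ and an equivalence if $m=n$. In both cases it induces a monomorphism on cores.
\end{proof}

\begin{definition}
An $m$-cell $(z,c)$ of $F(D)\times\theta$ is \emph{admissible} if $z$ lies in the image of \eqref{eq:adm}.
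\end{definition}

Faces of admissible cells are admissible, and the maps in $\cX$ preserve admissible cells. We need two further properties.

\begin{lemma}\label{lem:adm}
Let $D$ be an $n$-category over $\theta\in\Theta_n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $\tau\colon\theta'\to\theta$ and a cell $c'$ of $\theta'$, the functor $F(\tau^*D)\to F(D)$ induces an equivalence from the space of admissible cells over $c'$ to the space of admissible cells over $\tau c'$.
\item If $\theta$ has dimension at most $m$, an $m$-cell of $F(D)\times\theta$ is admissible as soon as its proper faces are.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), both spaces are $\Gamma((\tau c')^*D)$. In (b), $F(\gamma_c)$ is $m$-fully faithful by Lemma~\ref{lem:graph}. So \eqref{eq:Gamma} gives
\[\Gamma(c^*D)\simeq\Map(C_m,F(D))\times_{\Map(\partial C_m,F(D))}\partial\Gamma(c^*D).\]
The space $\partial\Gamma(c^*D)$ is the subspace of $\Map(\partial C_m,F(D))$ on which all faces are admissible.
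\end{proof}

\begin{proposition}\label{prop:exist}
The admissible cells define a subobject $\Phi(D)\subseteq F(D)\times\theta$. These subobjects form a fiberwise construction with fiber $F$.
\end{proposition}

\begin{proof}
\emph{Identities.} Let $(z,c)$ be an admissible $(m-1)$-cell. By Lemma~\ref{lem:adm}(a) it lifts to an admissible cell for $c^*D\to C_{m-1}$. The identity of this lift is admissible by Lemma~\ref{lem:adm}(b), and it maps to the identity of $(z,c)$.

\emph{Composition.} We argue by induction on $m$. Two admissible $m$-cells that are composable along a $j$-cell lie over a map
\[\tau\colon\theta'=C_m\sqcup_{C_j}C_m\to\theta.\]
The equivalences of Lemma~\ref{lem:adm}(a) are compatible with faces. So the pair lifts to a composable pair of admissible cells for $\tau^*D\to\theta'$. The source and target of the composite of the lifts are admissible: they are faces of the lifts if $j=m-1$, and composites of faces otherwise. Since $\theta'$ has dimension $m$, the composite is admissible by Lemma~\ref{lem:adm}(b). Hence so is its image in $F(D)\times\theta$.

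We have now defined a subfunctor $\Phi\subseteq F^\sharp$. By Lemma~\ref{lem:adm}(a), the map $\Phi(\tau^*D)\to\tau^*\Phi(D)$ is an equivalence on cells for every $\tau$, so $\Phi$ preserves cartesian arrows. When $\theta=*$, every cell is admissible because $F$ is cylindrical. Thus the fiber of $\Phi$ is $F$.
\end{proof}

\begin{proposition}\label{prop:fullyfaithful}
The functor $\Fib_n\to\Fun(\Cat_n,\Cat_n)$ is fully faithful.
\end{proposition}

\begin{proof}
Let $\Phi$ and $\Psi$ be fiberwise constructions with fibers $F$ and $G$. These fibers satisfy the assumptions of Lemma~\ref{lem:mono}, by Corollary~\ref{cor:ff} and Proposition~\ref{prop:sections}. The latter also identifies the cells of $\Phi(D)$ over $c$ with $\Gamma_F(c^*D)$. So the unit $\Phi\to F^\sharp$ is the inclusion of the admissible cells, and likewise for $\Psi$. In particular
\[\Map(\Phi,\Psi)\to\Map(\Phi,G^\sharp)\simeq\Map(F,G)\]
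is a monomorphism, where the equivalence is Lemma~\ref{lem:sharp}. It is surjective because $\Gamma_F$ is functorial in $F$, so that every transformation $F\to G$ preserves admissible cells.
\end{proof}

\section{Enriched functors and the proof of Theorem~\ref{thmA}}\label{sec:enriched}

\begin{definition}[cf.\ \cite{Kock}]
A \emph{strength} on $F\colon\Cat_n\to\Cat_n$ is a map $s_{A,K}\colon F(A)\times K\to F(A\times K)$, natural in $A$ and $K$, for which there exist natural homotopies
\[s_{A,*}\simeq\id\qquad\text{and}\qquad s_{A\times K,K'}\circ(s_{A,K}\times K')\simeq s_{A,K\times K'}.\]
\end{definition}

We will show that a strength makes $F$ cylindrical if $F$ preserves $k$-fully faithful functors. In dimension one, this comes from an adjunction.

\begin{lemma}\label{lem:adjunction}
Let $r\ge1$ and let $G\colon\Cat_r\to\Cat_r$ be a functor. Suppose there is a natural map $t_{X,Y}\colon G(X)\times Y\to G(X\times Y)$ such that every $t_{X,*}$ is an equivalence. Then for all $x,y\in G(*)$, the projection $[1]\to *$ induces an equivalence
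\[G([1])(i_0x,i_1y)\to G(*)(x,y).\]
\end{lemma}

\begin{proof}
After precomposing with $t_{X,*}^{-1}\times Y$, we may assume that $t_{X,*}$ is the identity. Let $p\colon G([1])\to G(*)$ be the projection, so that $pi_0\simeq\id\simeq pi_1$. The composite
\[G([1])\times[1]\xrightarrow{\ t\ }G([1]\times[1])\xrightarrow{G(\min)}G([1])\]
is a natural transformation $\varepsilon\colon i_0p\Rightarrow\id$. By naturality of $t$, the transformations $p\varepsilon$ and $\varepsilon i_0$ are constant in the interval variable, hence invertible. Therefore $i_0$ is left adjoint to $p$ with invertible unit. So $p$ induces an equivalence $G([1])(i_0x,z)\simeq G(*)(x,pz)$ for every object $z$.
\end{proof}

\begin{proposition}\label{prop:strength}
If $F$ admits a strength and preserves $k$-fully faithful functors for all $k$, then $F$ is cylindrical.
\end{proposition}

\begin{proof}
Fix $A$. For $\beta\colon\partial C_m\to F(A)$, put $\tilde\beta=s\circ(\beta,\id)\colon\partial C_m\to F(A\times\partial C_m)$. We use the same symbol for its image in $F(A\times Z)$ when $Z$ receives a map from $\partial C_m$. The projection to $F(A)$ carries $\tilde\beta$ to $\beta$. We claim that for all $m$ and $\beta$,
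\begin{equation}\label{eq:H}
F(A\times C_m)(\tilde\beta)\to F(A)(\beta)\quad\text{is an equivalence.}
\end{equation}

This implies the proposition by induction on $m$. Indeed, the strength gives a section of the equivalence $\partial\Gamma(A\times C_m)\to\Map(\partial C_m,F(A))$. This section identifies the bottom map of \eqref{eq:Gamma} with $\beta\mapsto\tilde\beta$. So on the fibers over $\beta$, the map $\rho$ is the map of cores induced by \eqref{eq:H}.

The claim is trivial for $m=0$. For $m\ge1$, the boundary $\beta$ consists of a map $\beta_0\colon\partial C_{m-1}\to F(A)$ and two objects $x,y$ of $F(A)(\beta_0)$. Write $\sigma=\Sigma^{m-1}$ and $r=n-m+1$, and define
\[G\colon\Cat_r\to\Cat_r,\qquad G(X)=F(A\times\sigma X)(\tilde\beta_0).\]
By induction, $G(*)\to F(A)(\beta_0)$ is an equivalence. The strength lifts $x$ and $y$ to objects $\tilde x$ and $\tilde y$ of $G(*)$. By naturality of $s$, the source of \eqref{eq:H} is $G([1])(i_0\tilde x,i_1\tilde y)$. It therefore suffices to construct a map $t$ as in Lemma~\ref{lem:adjunction}.

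The canonical map $\delta\colon\sigma(X\times Y)\to\sigma X\times\sigma Y$ is $(m-1)$-fully faithful: it induces the identity of $X\times Y$ at the distinguished boundary, and at every other boundary both sides are empty or both are terminal. Hence $F(A\times\delta)$ is $(m-1)$-fully faithful too. Now consider
\[F(A\times\sigma X)\times\sigma Y\xrightarrow{\ s\ }F(A\times\sigma X\times\sigma Y)\xleftarrow{F(A\times\delta)}F(A\times\sigma(X\times Y)).\]
On the left, take the boundary formed by $\tilde\beta_0$ and the distinguished boundary of $\sigma Y$. On the right, take $\tilde\beta_0$. For $X=Y=\emptyset$, the map $\delta$ is the diagonal of $\partial C_{m-1}$, and associativity and naturality of $s$ give a homotopy between the images of these two boundaries in the middle. Since $\emptyset$ is initial, this homotopy induces one for all $X$ and $Y$, naturally.

Passing to the categories of cells with these boundaries, the right-hand arrow becomes an equivalence. We obtain a natural map $t\colon G(X)\times Y\to G(X\times Y)$.

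Finally let $Y=*$, and compose both arrows with the projection from the middle term to $F(A\times\sigma X)$. The composites are the first projection and the identity, so both induce equivalences on the categories of cells under consideration. By two-out-of-three, $t_{X,*}$ is an equivalence.
\end{proof}

Together with Proposition~\ref{prop:fullyfaithful}, the next result proves Theorem~\ref{thmA}.

\begin{theorem}\label{thm:main}
For a functor $F\colon\Cat_n\to\Cat_n$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F$ is the fiber of a fiberwise construction.
\item $F$ preserves $k$-fully faithful functors for all $k$ and underlies an $(n+1)$-functor.
\item $F$ preserves $k$-fully faithful functors for all $k$ and admits a strength.
\item $F$ preserves $k$-fully faithful functors for all $k$ and is cylindrical.
\end{enumerate}
\end{theorem}

\begin{proof}
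Assume (a). Then $F$ preserves $k$-fully faithful functors by Corollary~\ref{cor:ff}. A category enriched in $\Cat_n\subseteq\PSh(\Theta_n)$ can be described as a presheaf of Segal spaces on $\Theta_n$ with constant space of objects. For the self-enrichment of $\Cat_n$, the value at $\theta$ has the $n$-categories as objects and has mapping spaces
\[\Map(\theta,\Fun(A,B))\simeq\Map_{/\theta}(A\times\theta,B\times\theta).\]
It is thus the Segal space associated to the functor $\Cat_n^{\simeq}\to(\Cat_n)_{/\theta}$, $A\mapsto A\times\theta$. A fiberwise construction commutes with these functors naturally in $\theta$, so it induces an enrichment of $F$. This proves (b).

An enriched functor between tensored categories is lax linear \cite{HeineEnr}, so (b) implies (c). Proposition~\ref{prop:strength} shows that (c) implies (d), and Proposition~\ref{prop:exist} shows that (d) implies (a).
\end{proof}

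\section{Consequences for straightening}\label{sec:straightening}

We first check that for cocartesian fibrations, the extension in Theorem~\ref{thmA} does what one expects.

\begin{proposition}
Let $n=1$ and let $\Phi$ be a fiberwise construction with fiber $F$. If $D\to C$ is a cocartesian fibration with transport functors $f_!$, then $\Phi(D)\to C$ is a cocartesian fibration with transport functors $F(f_!)$.
\end{proposition}

\begin{proof}
Suppose first that $C=[1]$. Transport gives maps $D_0\times[1]\to D\to D_1\times[1]$ with composite $f_!\times[1]$, the second of which is $\partial C_1$-cartesian. By Proposition~\ref{prop:cart}, so is the second map in
\[F(D_0)\times[1]\to\Phi(D)\to F(D_1)\times[1].\]
Hence the first map sends each arrow $(x,0)\to(x,1)$ to a cocartesian arrow, with target $F(f_!)(x)$.

For general $C$, it follows that $\Phi(D)$ is locally cocartesian, and that $\Phi$ takes maps preserving cocartesian arrows to maps preserving locally cocartesian arrows. For $C=[2]$, apply this to the transport map $D_0\times[2]\to D$. We find that every object of $\Phi(D)$ over $0$ is the first vertex of a triangle over $[2]$ whose three edges are locally cocartesian. So locally cocartesian arrows compose, for any $C$.
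\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
The identity functor of $\Cat_n$ has a contractible space of endomorphisms. Indeed, since $\Theta_n$ is dense, this space is the set of endomorphisms of the inclusion of $\Theta_n$. Such an endomorphism is the identity on each $C_k$, by induction on $k$, and hence on every $\theta$. It follows that every autoequivalence of $\Cat_n$ has a contractible space of endomorphisms.

Let $\Phi$ be an invertible fiberwise construction with fiber $F$. Then $F(*)\simeq *$. The strengths of $F$ and $F^{-1}$ give natural maps $K\to F(K)$ and $K\to F^{-1}(K)$, and hence also $F(K)\to K$. By the previous paragraph, the two composites are homotopic to identities. So $F\simeq\id$, and the result follows from Proposition~\ref{prop:fullyfaithful}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
By \cite[Theorem A]{Blom}, there is a natural equivalence $(\Cat_1)_{/C}\simeq\Lax(C,\Corr)$. So postcomposition defines a functor
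\[a\colon\Lax(\Corr,\Corr)\to\Fib_1.\]
By \cite[Proposition 6.3]{Blom} and its proof, $(\Cat_1)_{/[\bullet]}$ is the value at $\Corr$ of the right adjoint that turns unital lax functors into maps of simplicial categories. In particular,
\[\Lax(\Corr,\Corr)\simeq\Fun(\Corr,(\Cat_1)_{/[\bullet]}).\]
Let $\iota\colon\Corr\to(\Cat_1)_{/[\bullet]}$ be the unit, and define $b\colon\Fib_1\to\Lax(\Corr,\Corr)$ by $\Phi\mapsto\Phi\circ\iota$. Naturality of the unit gives $ba\simeq\id$.

Both $a$ and $b$ commute with evaluation at $[0]$, which takes values in $\Fun(\Cat_1,\Cat_1)$. This evaluation is fully faithful on $\Fib_1$, so $ab\simeq\id$ as well. Now apply Theorem~\ref{thmA}.
\end{proof}

The precise form of Theorem~\ref{thmB}(3) is as follows. A single functor of ordinary categories serves as a counterexample for all constructions. Let $M\to[1]$ have one object $x$ over $0$ and one object $b$ over $1$. Let $x$ have trivial endomorphisms, let $M(b,b)$ be the free monoid $\mathbb N$ on a generator $t$, and let $M(x,b)=\{0,1\}$, with $t$ acting by the constant map at $0$.

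\begin{proposition}
Let $n\ge2$. Let $\Phi$ be a fiberwise construction with fiber $F$, and let $\eta\colon\id\to F$ have fully faithful components. Then there is no arrow $\eta x\to w$ of $\Phi(M)$ over $0\to1$ that induces equivalences $F(B\mathbb N)(w,z)\simeq\Phi(M)(\eta x,z)$ for all $z\in F(B\mathbb N)$.
\end{proposition}

\begin{proof}
The graph $M\to M\times[1]$ is fully faithful, hence so is $\Phi(M)\to F(M)\times[1]$. Since $\eta_M$ is fully faithful too, we have $\Phi(M)(\eta x,\eta b)\simeq\{0,1\}$, compatibly with the action of $t$. If the arrow existed, then $F(B\mathbb N)(w,\eta b)$ would be $\{0,1\}$ with the same action.

The functor $f\colon B\mathbb N\to B\mathbb Z$ is $2$-fully faithful, so $F(f)$ is $2$-fully faithful. We obtain a fully faithful and $t$-equivariant functor
\[\{0,1\}\to F(B\mathbb Z)\bigl(F(f)w,\eta f(b)\bigr).\]
Since $f(t)$ is invertible, $t$ acts invertibly on the target. Hence $t$ acts injectively on $\{0,1\}$, which is false.
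\end{proof}

\section{Fiberwise localizations}\label{sec:localizations}

Let $\eta\colon\id\to L$ be a fiberwise localization, and let $\Phi$ be the construction with fiber $L$. By Proposition~\ref{prop:fullyfaithful}, $\eta$ extends uniquely to a map $\id\to\Phi$. This makes every $\Phi_C$ a localization, because invertibility of $\Phi\eta$ and $\eta\Phi$ can be checked on fibers.

If $X$ is $L$-local, then $X\times K\to K$ is $\Phi$-local. So for every $Y$ we have
\[\Map(LY\times K,X)\simeq\Map(Y\times K,X),\]
and $\Fun(K,X)$ is $L$-local. In particular, $L$ preserves finite products. For $n=0$, every localization is fiberwise and has these properties.

We identify presheaves on an $n$-category $E$ with functors to $[1]$ whose fibers are $E$ and $*$, by forming collages \cite[\S8]{Hinich}. Copresheaves are treated dually.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose first that $L$ is fiberwise. Naturally in $K$, suspension identifies $(\Cat_{n-1})_{/K}$ with the full subcategory of $(\Cat_n)_{/\Sigma K}$ spanned by the objects whose two fibers are terminal. Since $L(*)\simeq *$, the localization $\Phi$ preserves this subcategory. It thus induces a fiberwise localization $L'$ of $\Cat_{n-1}$.

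Let $M$ be an $n$-category over $[1]$, with objects $x$ over $0$ and $y$ over $1$. The map $\Sigma M(x,y)\to M$ is $\partial C_1$-cartesian. By Proposition~\ref{prop:cart}, it follows that
\begin{equation}\label{eq:homs}
M(x,y)\to\Phi(M)(\eta x,\eta y)\quad\text{is an $L'$-localization.}
\end{equation}
Taking $M=D\times[1]$ and $M=LD\times[1]$ gives (i).

For (ii), let $M\to M'$ be the map of collages associated to a map of $\cV$-valued presheaves on $LD$ that becomes invertible on $D$. The fibers of $M$ and $M'$ are $L$-local, so both are $\Phi$-local by \eqref{eq:homs}. Let $M_0$ be the collage of their common restriction to $D$. The map $M_0\to M$ is $\partial C_1$-cartesian and is an $L$-equivalence on both fibers. By Proposition~\ref{prop:cart} and \ref{R3}, it is a $\Phi$-equivalence. The same holds for $M_0\to M'$. So $M\to M'$ is a $\Phi$-equivalence between local objects, hence an equivalence. The argument for copresheaves is dual.

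Conversely, suppose that (i) and (ii) hold. Applying (ii) in one variable at a time gives the following principle.
\begin{itemize}
\item[$(\ast)$] A map between $\cV$-valued functors on $LD^{\mathrm{op}}\times LD$ is invertible if it is so on pairs of objects coming from $D$.
\end{itemize}
We use it to verify condition (c) of Theorem~\ref{thm:main}.

Let $f\colon A\to B$ be $k$-fully faithful, and consider the map
\[P(z,z')=LA(z,z')\longrightarrow Q(z,z')=LB(Lf(z),Lf(z')).\]
On objects coming from $A$, it is obtained by applying $L'$ to a $(k-1)$-fully faithful functor. It is therefore $(k-1)$-fully faithful there, by Corollary~\ref{cor:ff} if $k\ge2$ and trivially if $k=1$. By Lemma~\ref{lem:ffcart}, being $(k-1)$-fully faithful is equivalent to the invertibility of
\[\Fun(C_j,P)\to\Fun(\partial C_j,P)\times_{\Fun(\partial C_j,Q)}\Fun(C_j,Q)\]
for all $k-1\le j\le n-1$. These functors take values in $\cV$, which is closed under limits and under $\Fun(K,-)$. By $(\ast)$, the condition holds for all $z$ and $z'$. So $Lf$ is $k$-fully faithful.

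It remains to construct a strength. Since $L'$ preserves products, (i) and $(\ast)$ show that $L(A\times K)\to LA\times LK$ is fully faithful. Its image contains $(z,\eta y)$ for all $z\in LA$ and $y\in K$, as one sees by applying $L$ to $A\times\{y\}\to A\times K$. Hence $\id\times\eta$ factors uniquely through a natural map $LA\times K\to L(A\times K)$. The unit and associativity conditions follow from the uniqueness of factorizations through full subcategories.
\end{proof}

\begin{corollary}\label{cor:loc1}
A localization $L$ of $\Cat_1$ is fiberwise if and only if it is constant, or there is a localization $\lambda$ of spaces such that for every $D$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item each map $D(x,y)\to LD(\eta x,\eta y)$ is a $\lambda$-localization, and
\item every object of $LD$ is a retract of an object coming from $D$.
\end{enumerate}
\end{corollary}

\begin{proof}
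The constant localization is the fiber of $\Phi_C(D)=C$. Conditions (a) and (b) imply (i) and (ii) of Theorem~\ref{thmC}, since local spaces and equivalences are closed under retracts.

Conversely, let $L$ satisfy (i) and (ii) with $L'=\lambda$. Suppose first that $\emptyset\notin\cV$, so that $\lambda\emptyset$ is nonempty. Every $X\in\cV$ is then a retract of $\Map(\lambda\emptyset,X)\simeq *$. So all $L$-local categories are empty or terminal. Thus $L$ is either constant or the $(-1)$-truncation, and the latter satisfies (a) and (b).

Now suppose that $\emptyset\in\cV$. Then $\cV$ is closed under passing to unions of components, since a nonempty such union is a retract. For $z\in LD$, consider the subpresheaf of $LD(-,z)$ consisting of the maps that factor through an object coming from $D$. It takes values in $\cV$ and agrees with $LD(-,z)$ on $D$. By (ii) it contains $\id_z$, which proves (b).
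\end{proof}

\end{document}
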